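\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dm}{\,\mathrm{d}m}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Vortices of ground states in the lowest Landau level]
{Visible and invisible vortices of ground states in the lowest Landau level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the zeros of minimizers of the Gross--Pitaevskii energy in the lowest Landau level when the coupling constant $G$ is large. The condensate then fills a disc of radius $R\asymp G^{1/4}$. We prove that in this disc the zeros have density $1/\pi$, down to bounded scales and up to the edge, with an error controlled by the size of the boundary. Our main result concerns the zeros outside the condensate, known as invisible vortices. The number of those of modulus at most $r$ is bounded above and below by constant multiples of $Rr$, uniformly in $G$ and $r\geq 2R$. The lower bound comes from a sharp growth estimate: the indicator of a minimizer is $R+O(\sqrt{\log R})$ in every direction.
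\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

This paper is about the vortices of a rapidly rotating Bose--Einstein condensate. When the rotation speed is close to the frequency of the harmonic trap, the wave function lies in the lowest Landau level. It is then a Gaussian times an entire function, and the vortices are the zeros of this function. The model was used by Ho \cite{Ho}. It has been derived from the Gross--Pitaevskii energy \cite{AB2} and from a many-body problem \cite{LSY}.

Numerical and variational studies \cite{CKR,WBP,ABD,AB1} give a consistent picture of the ground state at large coupling. Its density is, on average, an inverted parabola supported in a disc. In this disc the zeros form an almost regular lattice. There are further zeros outside the disc, where the density is negligible. Aftalion, Blanc and Dalibard \cite{ABD} call them \emph{invisible vortices}, and they point out that these zeros are needed to produce the parabolic profile.

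Much less has been proved about actual minimizers. Nguyen and Rougerie \cite{NR} derived the parabolic profile. Aftalion, Blanc and Nier \cite{ABN} showed that at large coupling a minimizer has infinitely many zeros. G\'erard, Germain and Thomann \cite{GGT} classified the stationary states with finitely many zeros. They also showed that, for fixed coupling, the number of zeros of modulus at most $r$ is $O(r^\eta)$ for every $\eta>1.226\ldots$. We know of no published quantitative lower bound for this number. We address the following questions.
\begin{itemize}
\item[(i)] Are the zeros of a minimizer equidistributed in the condensate, and at which scales?
\item[(ii)] How many invisible vortices lie within a given distance of the origin?
\item[(iii)] How fast does a minimizer decay outside the condensate?
\end{itemize}

\subsection{The lowest Landau level energy and its ground states}
Let $m$ be Lebesgue measure on $\C$ divided by $\pi$, and let $D(a,r)$ be the closed disc with centre $a$ and radius $r$. The Bargmann--Fock space $\cF$ consists of the entire functions in $L^2(e^{-|z|^2}\dm)$. We denote by $\cF^1$ the Hilbert space of those $f\in\cF$ with $zf\in\cF$. For $G>0$ and $f\in\cF^1$, set
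\begin{equation}\label{eq:energy}
\cE_G(f)=\int_\C|z|^2|f|^2e^{-|z|^2}\dm+\frac G2\int_\C|f|^4e^{-2|z|^2}\dm .
\end{equation}
This functional attains its minimum on the sphere $\{\|f\|_\cF=1\}$, see \cite{ABN}. Our proofs use only local minimality, so we adopt a wider notion of ground state.

\begin{Definition}\label{def:ground}
A \textbf{ground state} with coupling $G$ is a function $F=\sqrt G\,f$, where $f$ is a local minimizer of $\cE_G$ on $\{f\in\cF^1:\|f\|_\cF=1\}$. Its \textbf{density} is $\rho=|F|^2e^{-|z|^2}$. Its \textbf{radius} is the number $R>0$ for which $R^2+1$ is the chemical potential:
\begin{equation}\label{eq:radius}
R^2+1=\frac1G\int_\C\big(|z|^2\rho+\rho^2\big)\dm .
\end{equation}
\end{Definition}

We will see that $R\asymp G^{1/4}$ for large $G$. We write $n(\Omega)$ for the number of zeros of $F$ in $\Omega$, counted with multiplicity, and $n(r)=n(D(0,r))$. Unless a dependence is indicated, $c$, $C$, $G_0$ and $R_0$ are positive absolute constants, which may change from line to line.

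\subsection{Equidistribution of zeros inside the condensate}
Our first result answers (i).

\begin{Theorem}\label{thm:bulk}
Let $F$ be a ground state with coupling $G\geq G_0$. For every Borel set $\Omega\subset D(0,R)$,
\begin{equation}\label{eq:bulk}
|n(\Omega)-m(\Omega)|\leq C\,m\big(\{z:\dist(z,\partial\Omega)\leq1\}\big).
\end{equation}
In particular, $|n(r)-r^2|\leq Cr$ for $1\leq r\leq R$.
\end{Theorem}

The principle that lower bounds for the density of a holomorphic function force its zeros to equidistribute is due to Nonnenmacher--Voros \cite{NV} and Shiffman--Zelditch \cite{SZ}. Here we obtain such bounds at unit scale, by testing the second variation of the energy on coherent states. The theorem does not assert that the zeros form a lattice.

\subsection{The number of invisible vortices}
This principle gives no lower bound for the number of zeros in a region where the density is exponentially small. Our main theorem treats that region and answers (ii) up to constant factors.

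\begin{Theorem}\label{thm:outside}
Let $F$ be a ground state with coupling $G\geq G_0$. For all $r\geq R$,
\begin{equation}\label{eq:outupper}
n(r)-n(R)\leq CR(r-R+1),\qquad
\int_R^r\frac{n(t)}{t}\,\mathrm dt\leq (R+C)(r-R)+CR .
\end{equation}
Moreover, for every $\ell>1$ there are $c(\ell)>0$ and $G_0(\ell)$ such that, if $G\geq G_0(\ell)$, then
\begin{equation}\label{eq:outlower}
n(r)-n(R)\geq c(\ell)\,Rr\qquad\text{for all } r\geq \ell R .
\end{equation}
\end{Theorem}

Thus the annulus $R<|z|\leq\ell R$ already contains a number of vortices comparable to the number in the whole condensate. For each fixed large $G$, the counting function $n(r)$ is of exact order $r$ as $r\to\infty$. The two theorems together give
\begin{equation}
n(r)\asymp r\min(r,R)\qquad\text{uniformly for } r\geq C,\ G\geq G_0 .
\end{equation}

\subsection{Sharp growth of ground states}
The indicator of $F$ is
\[
h_F(\theta)=\limsup_{r\to\infty}\frac{\log|F(re^{i\theta})|}{r}.
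\]
Theorem \ref{thm:outside} rests on the following answer to (iii).

\begin{Theorem}\label{thm:growth}
There is an absolute constant $d>0$ with the following property. Let $F$ be a ground state with coupling $G\geq G_0$, and put $\tau=R+d$. Then
\begin{equation}\label{eq:type}
|F(z)|\leq C\sqrt R\,e^{\tau|z|-\tau^2/2}\qquad\text{for } |z|\geq\tau,
\end{equation}
and for every $\theta\in\R$,
\begin{equation}\label{eq:indicator}
R-C\sqrt{\log R}\leq h_F(\theta)\leq R+d .
\end{equation}
\end{Theorem}

The main point is the lower bound in \eqref{eq:indicator}. As observed in \cite{ABN}, the cubic term of the Euler--Lagrange equation is a differential operator of infinite order applied to $F(z/2)^2$. The symbol of this operator is $F^*(\lambda)=\overline{F(\overline\lambda)}$. After a Borel transform the operator becomes multiplication by $F^*$, and our estimates \emph{inside} the condensate allow us to divide by $F^*$. This yields an inequality which bounds the square of a weighted supremum of $F$ by a slightly larger weighted supremum. If $F$ grew too slowly along one ray, iterating the inequality would make a finite quantity infinite.

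We do not determine the best constant in \eqref{eq:outlower}. Theorem \ref{thm:growth} suggests that the second bound in \eqref{eq:outupper} is asymptotically attained, and we leave this open.

\begin{Question}
Does $n(r)/(Rr)$ tend to $1$ as $G\to\infty$, uniformly in $r\geq R$? This would correspond to a density $R/(2\pi|z|)$ of invisible vortices, which at the edge is half the density in the bulk.
\end{Question}

\subsection{Organization of the paper}
Section \ref{s:bulk} contains two-sided bounds for the density and the proof of Theorem \ref{thm:bulk}. In Section \ref{s:decay} we prove \eqref{eq:type}. Section \ref{s:borel} carries out the division argument and completes the proof of Theorem \ref{thm:growth}. In Section \ref{s:count} we show that \eqref{eq:type} is nearly attained at every scale and near every ray, and we deduce Theorem \ref{thm:outside}.

\section{Toeplitz operators and bounds for the density}\label{s:bulk}

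\subsection{The Euler--Lagrange equation and stability}
The orthogonal projection onto $\cF$ is
\[
\Pi u(z)=\int e^{z\overline w}u(w)e^{-|w|^2}\dm(w),
\]
and the Toeplitz operator with symbol $\varphi$ is $T_\varphi=\Pi\varphi$. We have $T_{|z|^2}=z\partial_z+1$. For $f\in\cF$ and $a\in\C$, the mean value inequality applied to $f(a+\zeta)e^{-\overline a\zeta}$ gives
\begin{equation}\label{eq:mean}
|f(a)|^2e^{-|a|^2}\leq C\int_{D(a,1)}|f|^2e^{-|z|^2}\dm .
\end{equation}

From now on $F$ is a ground state. Its density is bounded, by \eqref{eq:mean}. The Euler--Lagrange equation reads
\begin{equation}\label{eq:EL}
(R^2-z\partial_z)F=\cN,\qquad \cN:=T_\rho F .
\end{equation}
In particular $z\partial_zF\in\cF$.

Let $h\in\cF^1$ be orthogonal to $F$ in $\cF$ and have the same norm. The curve $F\cos t+e^{i\alpha}h\sin t$ stays on the sphere of radius $\sqrt G$. Its second variation gives
\[
\langle(z\partial_z-R^2+2T_\rho)h,h\rangle
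+\Re\Big(e^{2i\alpha}\int\overline F^{\,2}h^2e^{-2|z|^2}\dm\Big)\geq0 .
\]
Averaging over $\alpha$, we obtain
\begin{equation}\label{eq:stable}
2\langle T_\rho h,h\rangle\geq\langle(R^2-z\partial_z)h,h\rangle
\qquad\text{for all } h\in\cF^1,\ h\perp F .
\end{equation}

Put $E=\cE_G(f)$. At least half of the mass of $|f|^2e^{-|z|^2}$ lies in $\{|z|^2\leq2E\}$. By the Cauchy--Schwarz inequality, $E\geq G/(16E)$. Hence $R^2+1\geq E\geq\sqrt G/4$. It therefore suffices to prove our theorems for large $R$, and we assume $R\geq R_0$ throughout.

We will compare $\rho$ with the profile
\[
Q(z)=R\big(1+(R-|z|)_+\big).
\]
It satisfies
\begin{equation}\label{eq:Q}
Q(z)\leq Q(a)(1+|z-a|),\qquad |\nabla\log Q|\leq1\quad\text{a.e.}
\end{equation}

\subsection{Upper and lower bounds at unit scale}

\begin{Lemma}\label{lem:upper}
There is an absolute constant $C_0\geq1$ such that $\rho\leq C_0^2\,Q$ on $\C$.
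\end{Lemma}

\begin{proof}
Fix $a\in\C$, and let $\chi(z)=e^{-\eta|z-a|}$ with $0<\eta\leq1$. We pair \eqref{eq:EL} with $\chi F$ in $L^2(e^{-|z|^2}\dm)$. In polar coordinates,
\[
\Re(\overline F\,z\partial_zF)e^{-|z|^2}=\tfrac12r\partial_r\rho+r^2\rho .
\]
An integration by parts then gives
\[
\Re\langle\cN,\chi F\rangle=\int\rho\Big((R^2+1-r^2)\chi+\tfrac12r\partial_r\chi\Big)\dm
\leq2\int\chi\rho\,Q\dm ,
\]
since $R^2+1+r-r^2\leq2Q$. On the other hand,
\[
\langle\cN,\chi F\rangle=\iint\rho(w)F(w)e^{z\overline w}\chi(z)\overline{F(z)}\,
e^{-|z|^2-|w|^2}\dm(z)\dm(w).
\]
If $\chi(z)$ is replaced by $\chi(w)$, this integral becomes $\int\chi\rho^2\dm$ by the reproducing property. We have
\[
|\chi(z)-\chi(w)|\leq\eta|z-w|e^{2|z-w|}\chi(w)^{3/4}\chi(z)^{1/4}.
\]
So the error made in the replacement is at most
\[
\eta\iint(\chi\rho^2)^{3/4}(w)\,(\chi\rho^2)^{1/4}(z)\,|z-w|e^{2|z-w|-|z-w|^2/2}\dm\dm
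\leq C\eta\int\chi\rho^2\dm .
\]
Fix $\eta$ with $C\eta\leq1/2$. Then $\int\chi\rho^2\dm\leq4\int\chi\rho Q\dm$. By the Cauchy--Schwarz inequality and \eqref{eq:Q},
\[
\int\chi\rho^2\dm\leq16\int\chi Q^2\dm\leq CQ(a)^2 .
\]
The lemma now follows from \eqref{eq:mean}.
\end{proof}

\begin{Lemma}\label{lem:lower}
There is an absolute constant $L$ such that $\max_{D(a,L)}\rho\geq Q(a)/32$ whenever $|a|\leq R$.
\end{Lemma}

\begin{proof}
After a rotation we may assume $a\in[0,R]$. Put $b_1=a-4$ and $b_2=a-8$, and consider the unit vectors $k_j(z)=e^{b_jz-b_j^2/2}$. The reproducing property gives
\[
\langle(R^2-z\partial_z)k_i,k_j\rangle=(R^2-b_ib_j)\,e^{-(b_i-b_j)^2/2}.
\]
For $R\geq17$ we have $Q(a)/2\leq R^2-b_j^2\leq16Q(a)$ and $|R^2-b_1b_2|\leq17Q(a)$. Since $17e^{-8}<1/4$, this $2\times2$ matrix is bounded below by $Q(a)/4$.

Choose $h=\alpha_1k_1+\alpha_2k_2\perp F$ with $|\alpha_1|^2+|\alpha_2|^2=1$. By \eqref{eq:stable},
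\[
\int\rho(z)\big(e^{-|z-b_1|^2}+e^{-|z-b_2|^2}\big)\dm\geq\langle T_\rho h,h\rangle\geq Q(a)/8 .
\]
By Lemma \ref{lem:upper} and \eqref{eq:Q}, the region $|z-a|>L$ contributes at most $Q(a)/16$ when $L$ is large. The two Gaussians have total mass $2$, and the claim follows.
\end{proof}

\subsection{Local structure of the zero set; proof of Theorem \ref{thm:bulk}}

\begin{Proposition}\label{prop:local}
Fix $A\geq0$. For $|a|\leq R+A$ the following hold, with constants depending only on $A$:
\begin{itemize}
\item[(a)] $n(D(a,2))\leq C$;
\item[(b)] $\int_{D(a,2)}|\log(\rho/Q)|\dm\leq C$;
\item[(c)] if $0<\delta\leq1$ and $F$ has no zero in $D(a,\delta)$, then $\rho(a)\geq c\,\delta^{C}Q(a)$.
\end{itemize}
\end{Proposition}

\begin{proof}
The entire function
\[
F_a(\zeta)=Q(a)^{-1/2}F(a+\zeta)e^{-\overline a\zeta-|a|^2/2}
\]
satisfies $|F_a(\zeta)|^2=e^{|\zeta|^2}\rho(a+\zeta)/Q(a)$. Put $L'=L+A+2$. By Lemma \ref{lem:upper}, $|F_a|\leq C$ on $D(0,7L')$. By Lemma \ref{lem:lower}, applied at the point of $D(0,R)$ closest to $a$, there is $\zeta_0\in D(0,L')$ with $|F_a(\zeta_0)|\geq c$. Jensen's formula centred at $\zeta_0$ shows that $F_a$ has at most $C$ zeros in $D(0,2L')$. This proves (a).

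Let $P$ be the monic polynomial with these zeros. Since $|P|\geq1$ on $|\zeta|=3L'$, the maximum principle gives $|F_a/P|\leq C$ on $D(0,2L')$. The quotient has no zero there, and its modulus at $\zeta_0$ is at least $c$. By Harnack's inequality, $|F_a|\asymp|P|$ on $D(0,L')$. Together with \eqref{eq:Q}, this gives (b) and (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bulk}]
Let $\Omega_1=\{\dist(\cdot,\partial\Omega)\leq1\}$. By mollification we find smooth compactly supported functions $0\leq\chi_-\leq\mathbf 1_\Omega\leq\chi_+\leq1$ which equal $\mathbf 1_\Omega$ outside $\Omega_1$, and whose first and second derivatives are bounded by an absolute constant. For $\chi=\chi_\pm$, the Poincar\'e--Lelong formula gives
\[
\sum_{F(z)=0}\chi(z)-\int\chi\dm=\frac14\int\Delta\chi\,\log\rho\dm
=\frac14\int\Big(\Delta\chi\,\log\frac\rho Q-\nabla\chi\cdot\nabla\log Q\Big)\dm .
\]
The last integrand vanishes outside $\Omega_1$. A maximal $1$-separated subset of $\partial\Omega$ has at most $Cm(\Omega_1)$ points, and the discs of radius $2$ around them cover $\Omega_1$. By Proposition \ref{prop:local}(b) and \eqref{eq:Q}, the right-hand side is $O(m(\Omega_1))$. Also $|\int\chi_\pm\dm-m(\Omega)|\leq m(\Omega_1)$. This proves \eqref{eq:bulk}.
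\end{proof}

\section{Decay outside the condensate}\label{s:decay}

\subsection{A midpoint formula for the cubic term}
The next lemma is an integral form of the identity $\cN=\frac12F^*(\partial_z)\big[F(z/2)^2\big]$ from \cite{ABN}.

\begin{Lemma}\label{lem:midpoint}
For all $z\in\C$,
\[
\cN(z)=\frac12\int\overline{F(w)}\,F\Big(\frac{z+w}2\Big)^2e^{-|w|^2}\dm(w).
\]
Consequently,
\begin{equation}\label{eq:midpoint}
|\cN(z)|e^{-|z|^2/2}\leq\frac12\int\rho(w)^{1/2}\rho\Big(\frac{z+w}2\Big)e^{-|z-w|^2/4}\dm(w).
\end{equation}
\end{Lemma}

\begin{proof}
By definition,
\begin{equation}\label{eq:Ndef}
\cN(z)=\int e^{z\overline v}\,\overline{F(v)}F(v)^2e^{-2|v|^2}\dm(v).
\end{equation}
We insert $\overline{F(v)}=\int\overline{F(w)}e^{w\overline v-|w|^2}\dm(w)$. Since $\rho$ is bounded, the double integral converges absolutely. The reproducing property for the weight $e^{-2|v|^2}$ gives
\[
\int e^{\xi\overline v}F(v)^2e^{-2|v|^2}\dm(v)=\tfrac12F(\xi/2)^2 ,
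\]
and we take $\xi=z+w$. The bound \eqref{eq:midpoint} follows from the parallelogram identity.
\end{proof}

Let $\tau=R+d$, where the constant $d\geq1$ will be fixed below. Set
\[
V(z)=\tfrac12(|z|-\tau)_+^2,\qquad \Phi(z)=\tfrac12|z|^2-V(z).
\]
Thus $\Phi(z)=\tau|z|-\tau^2/2$ for $|z|\geq\tau$. For such $z$ we put $\widehat z=\tau z/|z|$. We claim that
\begin{equation}\label{eq:slack}
\frac{|z-w|^2}4+V(w)+2V\Big(\frac{z+w}2\Big)-V(z)\geq\frac{|w-\widehat z|^2}4
\qquad(|z|\geq\tau,\ w\in\C).
\end{equation}
Indeed, $V$ is convex and of class $C^1$, so the same holds for the difference of the two sides as a function of $w$. This difference and its gradient vanish at $w=\widehat z$.

\subsection{A weighted estimate}
We use truncated weights, as in Agmon's method.

\begin{Proposition}\label{prop:decay}
The absolute constant $d$ can be chosen so that $y=R^{-1/2}|F|e^{-\Phi}$ satisfies
\begin{equation}\label{eq:ybound}
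y(z)\leq2C_0\big(1+(\tau-|z|)_+\big)^{1/2}\qquad\text{on }\C .
\end{equation}
Moreover, if $r=|z|>\tau$ and $F(z)\neq0$, then
\begin{equation}\label{eq:yode}
\partial_ry(z)\leq-\Big(\tau-\frac{R^2}r\Big)y(z)
+C\int y\Big(\frac{z+\widehat z+v}2\Big)^2(1+|v|)^{1/2}e^{-|v|^2/4}\dm(v).
\end{equation}
\end{Proposition}

\begin{proof}
For $M\geq0$, set
\[
V_M=\min(V,M),\qquad y_M=(\rho/R)^{1/2}e^{V_M},\qquad
X_M=\max\Big(C_0,\ \sup_{|z|\geq\tau}y_M\Big).
\]
By Lemma \ref{lem:upper}, $X_0=C_0$ and
\begin{equation}\label{eq:yM}
y_M(w)\leq X_M\big(1+(\tau-|w|)_+\big)^{1/2}\qquad\text{on }\C .
\end{equation}
For $M\leq M'$ we have $X_M\leq X_{M'}\leq e^{M'-M}X_M$. So $X_M$ is finite and continuous in $M$.

Let $|z|\geq\tau$, and let $\sigma_M(z,w)$ be the left-hand side of \eqref{eq:slack} with $V$ replaced by $V_M$. If $V(w)\geq M$ or $V((z+w)/2)\geq M$, then $\sigma_M\geq|z-w|^2/4$. Otherwise \eqref{eq:slack} gives $\sigma_M\geq|w-\widehat z|^2/4$. In both cases,
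\begin{equation}\label{eq:sigmaM}
e^{-\sigma_M(z,w)}\leq e^{-|w-z|^2/4}+e^{-|w-\widehat z|^2/4}.
\end{equation}

On each ray, \eqref{eq:EL} reads $r\partial_rF=R^2F-\cN$. Since $\partial_rV_M\leq r-\tau$, it follows from \eqref{eq:midpoint} that, for almost every $r\geq\tau$,
\begin{equation}\label{eq:yModes}
\partial_ry_M(z)\leq-\Big(\tau-\frac{R^2}r\Big)y_M(z)
+\frac R{2r}\int y_M(w)\,y_M\Big(\frac{z+w}2\Big)^2e^{-\sigma_M(z,w)}\dm(w).
\end{equation}
The points $z$, $\widehat z$ and $(z+\widehat z)/2$ have modulus at least $\tau$. Hence both $(\tau-|w|)_+$ and $(\tau-|z+w|/2)_+$ are at most $\min(|w-z|,|w-\widehat z|)$. By \eqref{eq:yM} and \eqref{eq:sigmaM}, the last term in \eqref{eq:yModes} is at most $C_1X_M^3$, where $C_1\geq1$ does not depend on $d$ or $M$.

We have $\tau-R^2/r\geq d$, and $y_M\leq C_0$ on the circle $r=\tau$. Integrating \eqref{eq:yModes} gives
\[
X_M\leq C_0+C_1X_M^3/d .
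\]
Take $d=16C_1C_0^2$. Then $X_M=2C_0$ is impossible, so $X_M<2C_0$ for all $M$ by continuity. Letting $M\to\infty$ proves \eqref{eq:ybound}.

The computation leading to \eqref{eq:yModes} also applies to $V$ itself, at every point where $F\neq0$. We put $w=\widehat z+v$ and use \eqref{eq:slack}, together with \eqref{eq:ybound} for the factor $y(w)$. This gives \eqref{eq:yode}.
\end{proof}

The constant $d$ is now fixed. Proposition \ref{prop:decay} proves \eqref{eq:type} and the upper bound in \eqref{eq:indicator}. It also gives
\begin{equation}\label{eq:crude}
|F|\leq CRe^{\Phi},\qquad\int\rho\dm\leq CR^4,\qquad\int\rho^2\dm\leq CR^6 .
\end{equation}
Lemma \ref{lem:lower} and \eqref{eq:mean} give $\int\rho\dm\geq cR^4$. Since $\int\rho\dm=G$, we have $R\asymp G^{1/4}$.

\section{Borel transforms and the indicator}\label{s:borel}

Rotations preserve the class of ground states, so it suffices to bound $h_F(0)$ from below. In this section $A\lesssim B$ means $A\leq R^CB$ for an absolute constant $C$. For $R/2\leq s\leq R$, define
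\begin{equation}\label{eq:Y}
Y(s)=\sup_{x\geq s}|F(x)|\,e^{-sx+s^2/2}\in(0,\infty].
\end{equation}
If $R/2\leq s-\delta<s\leq x$, then
\begin{equation}\label{eq:Ymono}
|F(x)|\,e^{-sx+s^2/2}\leq Y(s-\delta)\,e^{-\delta(x-s)} .
\end{equation}
In particular, $Y$ is nonincreasing. The key estimate is the following.

\begin{Proposition}\label{prop:doubling}
If $0<\delta\leq1$ and $R/2\leq s-\delta<s\leq R$, then
\begin{equation}\label{eq:doubling}
Y(s)^2\leq(R/\delta)^{C}\big(1+Y(s-\delta)\big).
\end{equation}
\end{Proposition}

We first deduce Theorem \ref{thm:growth} from it. The proposition is proved in Section \ref{ss:division}.

\subsection{Iteration; proof of Theorem \ref{thm:growth}}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Only the lower bound in \eqref{eq:indicator} remains. Let $t=K\sqrt{\log R}$, where $K$ is a large absolute constant, and suppose that $h_F(0)<R-t-1$. Then $Y(R-t-1)<\infty$. Put
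\[
s_j=R-t-1+2^{-j},\qquad Y_j=Y(s_j),\qquad j\geq0 .
\]
The sequence $(Y_j)$ is nondecreasing and bounded.

By Proposition \ref{prop:local}(a), some $x\in[R,R+1]$ has distance at least $c$ from the zeros of $F$. By part (c) of the same proposition, $|F(x)|\geq ce^{x^2/2}$. Therefore
\[
Y_0\geq ce^{(x-s_0)^2/2}\geq cR^{K^2/2}\geq1 .
\]
Now \eqref{eq:doubling} gives $\log Y_{j+1}\geq2\log Y_j-C(j+\log R)$. Dividing by $2^{j+1}$ and summing, we find
\[
2^{-j}\log Y_j\geq\log Y_0-C'\log R\qquad\text{for all } j,
\]
where $C'$ does not depend on $K$. For large $K$ the right-hand side is positive. Then $Y_j\to\infty$, which is a contradiction.
\end{proof}

\subsection{Truncation of the Taylor series}
Put $g(z)=F(z/2)^2$, $a_k=F^{(k)}(0)$ and $b_j=g^{(j)}(0)$. Orthogonality of the monomials gives
\[
\sum_k\frac{|a_k|^2}{k!}=\int\rho\dm,\qquad\sum_j\frac{2^{j-1}|b_j|^2}{j!}=\int\rho^2\dm .
\]
Applied to \eqref{eq:Ndef}, it also gives
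\begin{equation}\label{eq:Ncoef}
\cN^{(i)}(0)=\frac12\sum_{k\geq0}\frac{\overline{a_k}}{k!}\,b_{i+k},\qquad i\geq0 .
\end{equation}
By \eqref{eq:crude}, for every $r>0$,
\begin{equation}\label{eq:pq}
\frac{|a_k|}{k!}r^k\lesssim p_k(r):=\frac{r^k}{\sqrt{k!}},\qquad
\frac{|b_j|}{r^{j}}\lesssim q_j(r):=\frac{\sqrt{j!}}{(\sqrt2\,r)^j}.
\end{equation}
These sequences satisfy
\begin{equation}\label{eq:ratios}
\frac{p_{k+1}(r)}{p_k(r)}=\frac r{\sqrt{k+1}},\qquad
\frac{q_{j+1}(r)}{q_j(r)}=\sqrt{\frac{j+1}{2r^2}} .
\end{equation}
For $R/2\leq r\leq2R$, Stirling's formula gives
\begin{equation}\label{eq:stirling}
\sum_kp_k(r)\lesssim e^{r^2/2}\lesssim p_{\lceil r^2\rceil}(r),\qquad
q_j(r)\lesssim e^{-r^2}\quad\text{if }|j-2r^2|\leq2 .
\end{equation}

Fix $s\in[R/2,R]$. Write $F=F_-+F_+$ and $\cN=\cN_-+\cN_+$, where the minus sign denotes the Taylor terms of degree $<s^2$. Write $g=g_-+g_+$, where $g_-$ consists of the terms of degree $<2s^2$. Define
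\[
\omega(x)=(x/s)^{s^2}e^{s^2-sx},\qquad x\geq0 .
\]
Then $\omega\leq1$ and $\int_0^\infty(1+x)\omega(x)\,\mathrm dx\lesssim1$. From \eqref{eq:pq} and \eqref{eq:stirling} we get
\begin{equation}\label{eq:trunc}
\begin{aligned}
|F_+(x)|&\lesssim e^{sx-s^2/2}\,\omega(x)&&\text{for }0\leq x\leq s,\\
|F_-(x)|&\lesssim e^{sx-s^2/2}\,\omega(x)&&\text{for }x\geq s,\\
|g_-(2x)|&\lesssim e^{2sx-s^2}&&\text{for }x\geq s .
\end{aligned}
\end{equation}
Indeed, every degree $k$ occurring in the first two lines satisfies $p_k(x)\leq p_k(s)(x/s)^{s^2}$. In the third line we use $|b_j|(2x)^j/j!\lesssim p_j(\sqrt2\,s)(x/s)^{2s^2}$.

Let $u$ be an entire function of exponential type at most $\tau$. Its Borel transform
\[
B_u(\lambda)=\sum_{j\geq0}u^{(j)}(0)\lambda^{-j-1}
\]
converges for $|\lambda|>\tau$. It equals $\int_0^\infty u(x)e^{-\lambda x}\,\mathrm dx$ for $\Re\lambda>\tau$, see \cite[Chapter 5]{Boas}. By \eqref{eq:crude} and \eqref{eq:EL}, this applies to $F_+$, $\cN_+$ and $g_+$.

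\begin{Lemma}\label{lem:tail}
For $|\lambda|\geq\tau+1$ we have $|B_{g_+}(\lambda)|\lesssim e^{-s^2}|\lambda|^{-2}$.
\end{Lemma}

\begin{proof}
Let $j_0=\lceil2s^2\rceil$. For $j_0\leq j\leq2\tau^2$, the estimates \eqref{eq:pq}--\eqref{eq:stirling} give
\[
|b_j|\tau^{-j}\lesssim q_j(\tau)\leq q_{j_0}(\tau)\leq q_{j_0}(s)\lesssim e^{-s^2}.
\]
For $j>2\tau^2$, we have $|g|\lesssim e^{j-\tau^2}$ on the circle $|z|=j/\tau$, by \eqref{eq:crude}. Cauchy's inequality then gives $|b_j|\tau^{-j}\lesssim\sqrt j\,e^{-\tau^2}$. It remains to note that
\[
\sum_{j\geq2}\sqrt j\,\Big(\frac\tau{|\lambda|}\Big)^j
\leq\frac{(\tau+1)^2}{|\lambda|^2}\sum_{j\geq2}\sqrt j\,\Big(\frac\tau{\tau+1}\Big)^j
\lesssim|\lambda|^{-2}.\qedhere
\]
\end{proof}

The next lemma shows that the truncation disturbs the identity $2\cN=F^*(\partial_z)g$ only slightly.

\begin{Lemma}\label{lem:product}
There is a function $E$, continuous on $\{|\lambda|\geq s\}$ and holomorphic in its interior, such that
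\begin{equation}\label{eq:product}
F^*(\lambda)B_{g_+}(\lambda)=2B_{\cN_+}(\lambda)+E(\lambda)\qquad\text{for }|\lambda|>\tau ,
\end{equation}
and $|E(\lambda)|\lesssim e^{|\lambda|^2/2-s^2}$ for $s\leq|\lambda|\leq2R$.
\end{Lemma}

\begin{proof}
For $|\lambda|>\tau$, the double series $\sum_{j,k\geq0}(\overline{a_k}/k!)\,b_j\lambda^{k-j-1}$ converges absolutely. Its terms with $j\geq2s^2$ add up to $F^*B_{g_+}$. By \eqref{eq:Ncoef}, its terms with $j-k\geq s^2$ add up to $2B_{\cN_+}$. So \eqref{eq:product} holds with $E=E_1-E_2$, where $E_1$ and $E_2$ are the sums over
\[
\{j\geq2s^2,\ k>j-s^2\}\qquad\text{and}\qquad\{j<2s^2,\ k\leq j-s^2\},
\]
respectively.

Let $r=|\lambda|\in[s,2R]$. Put $\nu=\lceil r^2\rceil$ and $t_j(r)=q_j(r)p_{j-\nu}(r)$ for $j\geq\nu$. By \eqref{eq:ratios},
\begin{equation}\label{eq:tj}
\frac{t_{j+1}(r)}{t_j(r)}=\sqrt{\frac{j+1}{2(j+1-\nu)}} .
\end{equation}
This ratio is at least $1$ for $j<2\nu$. It is at most $1$ for $j\geq2\nu$, and at most $\sqrt{3/4}$ for $j\geq3\nu$. With \eqref{eq:stirling}, it follows that
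\begin{equation}\label{eq:tsum}
\sum_{j\geq\nu}t_j(r)\lesssim t_{2\nu}(r)\lesssim e^{-r^2/2}.
\end{equation}

We first estimate $E_1$, whose terms are $\lesssim q_j(r)p_k(r)$. For $2s^2\leq j\leq2\nu$ we have
\[
q_j(r)\leq Cq_{\lceil2s^2\rceil}(r)\leq Cq_{\lceil2s^2\rceil}(s)\lesssim e^{-s^2}.
\]
After summation over $k$, these values of $j$ contribute $\lesssim e^{r^2/2-s^2}$. For $j>2\nu$, only indices $k\geq j-\nu\geq\nu$ occur. By \eqref{eq:ratios} and \eqref{eq:stirling},
\[
\sum_{k\geq j-\nu}\frac{p_k(r)}{p_{j-\nu}(r)}\leq\sum_{k\geq\nu}\frac{p_k(r)}{p_\nu(r)}\lesssim1 .
\]
By \eqref{eq:tsum}, these values of $j$ contribute $\lesssim e^{-r^2/2}\leq e^{r^2/2-s^2}$. In particular the series $E_1$ converges absolutely on $|\lambda|=s$. It also does so for $|\lambda|>\tau$, and hence it converges uniformly on compact subsets of $\{|\lambda|\geq s\}$.

The sum $E_2$ is finite and contains only negative powers of $\lambda$. Its terms are therefore $\lesssim q_j(s)p_k(s)$. Here $k\leq j-\lceil s^2\rceil<s^2$, and $p_k(s)$ is nondecreasing in this range. Thus each term is $\lesssim t_j(s)$. By \eqref{eq:tsum} with $r=s$, we obtain $|E_2|\lesssim e^{-s^2/2}\leq e^{r^2/2-s^2}$.
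\end{proof}

\subsection{Division by the symbol; proof of Proposition \ref{prop:doubling}}\label{ss:division}

\begin{proof}[Proof of Proposition \ref{prop:doubling}]
We may assume $Y(s-\delta)<\infty$.

\smallskip
\emph{Choice of a line.} By Proposition \ref{prop:local}(a), at most $CR$ zeros $\zeta$ of $F$ satisfy $|\zeta|\leq\tau+2$ and $|\Re\zeta-s|\leq2$. Hence some $s'\in[s-\delta/2,s]$ has distance more than $c\delta/R$ from all their real parts. Since $Y$ is nonincreasing, it suffices to prove \eqref{eq:doubling} with $(s',\delta/2)$ in place of $(s,\delta)$. We rename this pair $(s,\delta)$ and use the truncations associated with $s$. The segment
\[
\Lambda=\{\lambda:\Re\lambda=s,\ |\lambda|\leq\tau+1\}
\]
is invariant under conjugation. Proposition \ref{prop:local}(c) therefore gives
\begin{equation}\label{eq:symbol}
|F^*(\lambda)|\geq(\delta/R)^Ce^{|\lambda|^2/2}\qquad\text{on }\Lambda .
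\end{equation}

\smallskip
\emph{Analytic continuation.} On the positive axis, $F_+$ and $g_+$ are $O(e^{(s-\delta)x})$. By \eqref{eq:EL}, $\cN_+=(R^2-z\partial_z)F_+$. After an integration by parts we obtain, for $\Re\lambda>\tau$,
\[
B_{g_+}(\lambda)=\int_0^\infty g_+(x)e^{-\lambda x}\,\mathrm dx,\qquad
B_{\cN_+}(\lambda)=\int_0^\infty(R^2+1-\lambda x)F_+(x)e^{-\lambda x}\,\mathrm dx .
\]
These integrals continue both functions to $\Re\lambda>s-\delta$. They agree with the defining series on the connected set $\{\Re\lambda>s-\delta,\ |\lambda|>\tau\}$. The identity \eqref{eq:product} extends to $\Re\lambda>s$ by analytic continuation, and to $\Re\lambda=s$ by continuity.

\smallskip
\emph{Division.} Put $Z=1+Y(s-\delta)$. By \eqref{eq:Ymono} and \eqref{eq:trunc},
\[
|F_+(x)|e^{-sx}\lesssim e^{-s^2/2}\big(\omega(x)+Z\,e^{-\delta(x-s)}\mathbf 1_{x\geq s}\big).
\]
Hence $|B_{\cN_+}|\lesssim\delta^{-2}Ze^{-s^2/2}$ on $\Lambda$. We have $|\lambda|\geq s$ on $\Lambda$, so Lemma \ref{lem:product} and \eqref{eq:symbol} give
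\[
|B_{g_+}(\lambda)|\leq(R/\delta)^CZe^{-s^2}\qquad\text{on }\Lambda .
\]
On the rest of the line $\Re\lambda=s$ we use Lemma \ref{lem:tail}. Fourier inversion now yields, for $x>0$,
\[
|g_+(2x)|e^{-2sx}\leq\frac1{2\pi}\int_\R|B_{g_+}(s+i\xi)|\,\mathrm d\xi\leq(R/\delta)^CZe^{-s^2}.
\]
Finally, $F(x)^2=g_+(2x)+g_-(2x)$. The last line of \eqref{eq:trunc} therefore gives
\[
|F(x)|^2e^{-2sx+s^2}\leq(R/\delta)^CZ\qquad\text{for }x\geq s .
\]
This is \eqref{eq:doubling}.
\end{proof}

\section{Counting the invisible vortices}\label{s:count}

\subsection{Nearly maximal growth at every scale}
The indicator is only an upper limit as $r\to\infty$, so it says nothing about a prescribed radius. The next proposition supplies this information. Its proof shows that smallness of $y$ at one scale would persist at all larger scales.

\begin{Proposition}\label{prop:contact}
For $0<\varepsilon<1/10$ there is $R_0(\varepsilon)$ with the following property. If $R\geq R_0(\varepsilon)$, $\theta\in\R$ and $x\geq\varepsilon R$, then some $z\in\C$ satisfies
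\begin{equation}\label{eq:contact}
x\leq|z|-\tau\leq4x,\qquad|\arg z-\theta|\leq\varepsilon,\qquad
\log|F(z)|\geq\Phi(z)-\varepsilon Rx .
\end{equation}
\end{Proposition}

\begin{proof}
Suppose there is no such $z$. Write $s(z)=|z|-\tau$, and set
\[
t=2^{-12}\varepsilon^3R,\qquad
\beta(z)=e^{-t(s(z)+x)},\qquad
\alpha(s)=\frac\varepsilon2\big(1+\sqrt{x/s}\big).
\]
Note that $t\leq2^{-12}\varepsilon^2x$. We claim that $y<\beta$ on the closed set
\[
W=\{z: s(z)\geq x,\ |\arg z-\theta|\leq\alpha(s(z))\}.
\]
The claim implies $h_F(\theta)\leq\tau-t$, which contradicts \eqref{eq:indicator} for large $R$.

If $z\in W$ and $s(z)\leq4x$, our assumption gives $y(z)<e^{-\varepsilon Rx}\leq e^{-5tx}\leq\beta(z)$. So if the claim fails, there is $z\in W$ with $y(z)\geq\beta(z)$ for which $s=s(z)$ is minimal, and $s>4x$. Since $\alpha$ is decreasing, the radial segment from modulus $\tau+x$ to $z$ lies in $W$. Therefore
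\begin{equation}\label{eq:touch}
y(z)=\beta(z),\qquad\partial_ry(z)\geq-t\beta(z).
\end{equation}

We now bound the integral in \eqref{eq:yode} at this point. Let $\kappa=4\sqrt{ts}$, so that $\kappa\leq s/4$. By \eqref{eq:ybound}, the region $|v|>\kappa$ contributes at most
\[
Ce^{-\kappa^2/8}=Ce^{-2ts}\leq C\beta(z).
\]
For $|v|\leq\kappa$, put $\zeta=(z+\widehat z+v)/2$. Then $|s(\zeta)-s/2|\leq|v|/2$, and so $x\leq s(\zeta)\leq5s/8$. Moreover,
\[
|\arg\zeta-\arg z|\leq\frac\pi2\cdot\frac\kappa s\leq8\sqrt{t/s}
\leq\frac\varepsilon8\sqrt{x/s}\leq\alpha(5s/8)-\alpha(s).
\]
Thus $\zeta\in W$ and $s(\zeta)<s$. By the minimality of $s$,
\[
y(\zeta)^2\leq\beta(\zeta)^2\leq\beta(z)\,e^{-tx+t|v|}\leq\beta(z)\,e^{|v|^2/8},
\]
where we used $t|v|\leq2t^2+|v|^2/8$ and $2t\leq x$. So the region $|v|\leq\kappa$ also contributes at most $C\beta(z)$.

Since $|z|\geq(1+\varepsilon)R$, we have $\tau-R^2/|z|\geq\varepsilon R/2$. Hence \eqref{eq:yode} gives
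\[
\partial_ry(z)\leq-(\varepsilon R/2-C)\beta(z).
\]
For large $R$ this contradicts \eqref{eq:touch}, and the claim is proved.
\end{proof}

\subsection{Upper bounds; first part of the proof of Theorem \ref{thm:outside}}

\begin{proof}[Proof of \eqref{eq:outupper}]
Let $J(r)$ be the mean of $\log(|F|/\sqrt R)$ on the circle $|z|=r$. By \eqref{eq:ybound}, $J(r)\leq\Phi(r)+C$ for $r\geq R$. By Proposition \ref{prop:local}(b), some $r_0\in[R-1,R]$ satisfies $J(r_0)\geq r_0^2/2-C$. Jensen's formula gives
\begin{equation}\label{eq:jensen}
\int_{r_0}^{r'}\frac{n(t)}t\,\mathrm dt=J(r')-J(r_0)\leq\Phi(r')-\frac{r_0^2}2+C
\qquad(r'\geq R).
\end{equation}
The right-hand side is at most $\tau(r'-R)+CR$. This proves the second inequality in \eqref{eq:outupper}.

For the first, put $x=r-R+1$. If $x>R$, we take $r'=2r$ in \eqref{eq:jensen} and get $n(r)\leq CRr\leq CRx$. If $x\leq R$, we take $r'=r+x$. By Theorem \ref{thm:bulk}, $n(r_0)\geq r_0^2-CR$. Since $\Phi(r')\leq r'^2/2$, it follows that
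\[
\big(n(r)-n(r_0)\big)\log\frac{r'}r
\leq\frac{r'^2-r_0^2}2-(r_0^2-CR)\log\frac{r'}{r_0}+C\leq Cx^2 .
\]
As $\log(r'/r)\geq x/(3R)$, we conclude that $n(r)-n(R)\leq CRx$.
\end{proof}

\subsection{The lower bound; end of the proof of Theorem \ref{thm:outside}}
We use two standard facts \cite[Theorems 3.2.12 and 3.2.13]{Hor}. Let $(u_k)$ be subharmonic functions on $\C$ which are locally uniformly bounded above. First, either $u_k\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\mathrm{loc}}$ to a subharmonic function $u$. Second, along such a subsequence,
\begin{equation}\label{eq:hartogs}
\limsup_{k\to\infty}u_k(z_k)\leq u(z)\qquad\text{whenever }z_k\to z .
\end{equation}

\begin{proof}[Proof of \eqref{eq:outlower}]
Suppose the statement fails for some $\ell>1$. Then there are ground states $F_k$ with radii $R_k\to\infty$ and counting functions $n_k$, and numbers $r_k\geq\ell R_k$, such that
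\begin{equation}\label{eq:few}
\frac{n_k(r_k)-n_k(R_k)}{R_kr_k}\longrightarrow0 .
\end{equation}
After passing to a subsequence, we are in one of two cases.

\smallskip
\emph{Case 1: $r_k/R_k$ is bounded.} Put $u_k(z)=R_k^{-2}\log|F_k(R_kz)|$. These functions are locally uniformly bounded above, by \eqref{eq:crude}. By Proposition \ref{prop:local}(b), they converge to $|z|^2/2$ in $L^1$ of the unit disc. So we may assume that $u_k\to u$ in $L^1_{\mathrm{loc}}(\C)$, with $u$ subharmonic.

By Theorem \ref{thm:bulk} and \eqref{eq:few}, the measure $\Delta u/2\pi$ coincides on $\{|z|<\ell\}$ with the restriction of $m$ to the unit disc. The function equal to $|z|^2/2$ for $|z|\leq1$ and to $\frac12+\log|z|$ for $|z|\geq1$ has the same Laplacian there. Its difference with $u$ is harmonic on $\{|z|<\ell\}$ and vanishes on the unit disc. Hence
\[
u(z)=\tfrac12+\log|z|<|z|-\tfrac12\qquad\text{for }1<|z|<\ell .
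\]

On the other hand, apply Proposition \ref{prop:contact} with $x=(\ell-1)R_k/5$ and with $\varepsilon=\varepsilon_k$ tending to $0$ sufficiently slowly. By \eqref{eq:hartogs}, there is a point $z$ with
\[
\frac{\ell-1}5\leq|z|-1\leq\frac{4(\ell-1)}5\qquad\text{and}\qquad u(z)\geq|z|-\frac12 .
\]
This is a contradiction.

\smallskip
\emph{Case 2: $r_k/R_k\to\infty$.} Put $u_k(z)=(R_kr_k)^{-1}\log|F_k(r_kz)|$. By \eqref{eq:crude}, $u_k(z)\leq|z|+o(1)$ locally uniformly. Fix $\theta\in\R$ and $\sigma>0$, and apply Proposition \ref{prop:contact} with $x=\sigma r_k$ and $\varepsilon=\varepsilon_k\to0$ slowly. We obtain a bounded sequence of points $z_k$ with $u_k(z_k)\geq|z_k|-o(1)$, all of whose limit points lie on the segment $[\sigma,4\sigma]e^{i\theta}$.

In particular $(u_k)$ does not tend to $-\infty$ locally uniformly. We pass to a subsequence converging in $L^1_{\mathrm{loc}}$ to a subharmonic function $u\leq|z|$. By \eqref{eq:hartogs}, for every $\theta$ and every $\sigma>0$, the segment $[\sigma,4\sigma]e^{i\theta}$ contains a point where $u(z)=|z|$.

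Since $n_k(R_k)\leq2R_k^2=o(R_kr_k)$, it follows from \eqref{eq:few} that $u$ is harmonic in the open unit disc. It is therefore differentiable at $0$. Letting $\sigma\to0$, we find that $u(0)=0$ and that the derivative of $u$ at $0$ in the direction $e^{i\theta}$ equals $1$. This cannot hold for both $\theta=0$ and $\theta=\pi$.

\smallskip
Both cases are impossible, and Theorem \ref{thm:outside} is proved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB1}
A.~Aftalion and X.~Blanc, \emph{Vortex lattices in rotating Bose--Einstein condensates}, SIAM J. Math. Anal. \textbf{38} (2006), 874--893.

\bibitem{AB2}
A.~Aftalion and X.~Blanc, \emph{Reduced energy functionals for a three-dimensional fast rotating Bose Einstein condensates}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{25} (2008), 339--355.

\bibitem{ABD}
A.~Aftalion, X.~Blanc and J.~Dalibard, \emph{Vortex patterns in a fast rotating Bose--Einstein condensate}, Phys. Rev. A \textbf{71} (2005), 023611.

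\bibitem{ABN}
A.~Aftalion, X.~Blanc and F.~Nier, \emph{Lowest Landau level functional and Bargmann spaces for Bose--Einstein condensates}, J. Funct. Anal. \textbf{241} (2006), 661--702.

\bibitem{Boas}
R.~P.~Boas, \emph{Entire Functions}, Academic Press, New York, 1954.

\bibitem{CKR}
N.~R.~Cooper, S.~Komineas and N.~Read, \emph{Vortex lattices in the lowest Landau level for confined Bose--Einstein condensates}, Phys. Rev. A \textbf{70} (2004), 033604.

\bibitem{GGT}
P.~G\'erard, P.~Germain and L.~Thomann, \emph{On the cubic lowest Landau level equation}, Arch. Ration. Mech. Anal. \textbf{231} (2019), 1073--1128.

\bibitem{Ho}
T.-L.~Ho, \emph{Bose--Einstein condensates with large number of vortices}, Phys. Rev. Lett. \textbf{87} (2001), 060403.

\bibitem{Hor}
L.~H\"ormander, \emph{Notions of Convexity}, Progress in Mathematics 127, Birkh\"auser, Boston, 1994.

\bibitem{LSY}
E.~H.~Lieb, R.~Seiringer and J.~Yngvason, \emph{Yrast line of a rapidly rotating Bose gas: Gross--Pitaevskii regime}, Phys. Rev. A \textbf{79} (2009), 063626.

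\bibitem{NR}
D.-T.~Nguyen and N.~Rougerie, \emph{Thomas--Fermi profile of a fast rotating Bose--Einstein condensate}, Pure Appl. Anal. \textbf{4} (2022), 535--569.

\bibitem{NV}
S.~Nonnenmacher and A.~Voros, \emph{Chaotic eigenfunctions in phase space}, J. Stat. Phys. \textbf{92} (1998), 431--518.

\bibitem{SZ}
B.~Shiffman and S.~Zelditch, \emph{Distribution of zeros of random and quantum chaotic sections of positive line bundles}, Comm. Math. Phys. \textbf{200} (1999), 661--683.

\bibitem{WBP}
G.~Watanabe, G.~Baym and C.~J.~Pethick, \emph{Landau levels and the Thomas--Fermi structure of rapidly rotating Bose--Einstein condensates}, Phys. Rev. Lett. \textbf{93} (2004), 190401.

\end{thebibliography}

\end{document}
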